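\documentclass[12pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\def\R{\mathbb R}
\def\ER{\exists\mathbb R}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}

\title{Testing Weak Separability using\\ Nested Intervals and Hidden Digons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A consumer has weakly separable preferences if each group of commodities enters her utility through a single index. Testing a data-set for this property is known to be NP-complete with nine commodities, and the smaller cases were left open. We determine the complexity of the test for every partition of the commodities into groups, both with and without concavity. For two commodities the test is polynomial. For three it is NP-complete in both versions. For four commodities, split into two pairs, Varian's concave test is $\ER$-complete. So, unless $\mathrm{NP}=\ER$, it has no efficiently constructible mixed integer linear formulation. Both reductions turn constraints into digons in the revealed preference graph of a hidden two-commodity market.
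\end{abstract}

\section{Introduction}
Revealed preference theory asks which models of a consumer are consistent with a finite list of purchases. We are given \emph{consumer data} $(p_1,x_1),\dots,(p_T,x_T)$ on $n$ commodities, where the bundle $x_t$ was bought at prices $p_t$. All entries are positive rationals. Call a function $f$ \emph{increasing} if $f(x)>f(x')$ whenever $x\ge x'$ and $x\ne x'$. An increasing function $U:\R^n_{\ge0}\to\R$ \emph{rationalises} the data if, for every $t$,
\[
p_t\cdot x\le p_t\cdot x_t\quad\Longrightarrow\quad U(x)\le U(x_t).
\]
Note that $U(x)<U(x_t)$ then holds whenever $x$ is strictly cheaper than $x_t$. By Afriat's theorem~\cite{Afr67}, such a function exists exactly when the data satisfies the Generalised Axiom of Revealed Preference ({\sc garp}). This can be checked in polynomial time.

Empirical work needs more than this. It treats ``food'' or ``money'' as one commodity, or studies one part of a budget and ignores the rest. The following assumption justifies these practices. Partition the commodities into $k$ groups, and write $x=(x^1,\dots,x^k)$ accordingly.

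\vspace{1em}
\noindent\textbf{Weak Separability.}\\
The utility has the form $U(x)=V\big(u_1(x^1),\dots,u_k(x^k)\big)$, where the \emph{sub-utilities} $u_j$ and the \emph{aggregator} $V:\R^k\to\R$ are increasing.
\vspace{1em}

A data-set is \emph{separable} if some such $U$ rationalises it. It is \emph{concavely separable} if, in addition, $V$ and every $u_j$ can be taken concave. The smallest non-trivial example has three commodities, say tea, coffee and leisure. There $U=V(u(z_1,z_2),o)$ says that the consumer's ranking of drinks does not depend on how much leisure she has.

\subsection{The Complexity of Testing Separability}
Varian~\cite{Var83} characterised concave separability by a system of non-linear inequalities; see also Diewert and Parkan~\cite{DP85}. Attempts to solve the system have used non-linear programming (Swofford and Whitney~\cite{SW94}), linear programmes that give sufficient conditions (Fleissig and Whitney~\cite{FW03}), and, for a single separable group, integer programming (Cherchye et al.~\cite{CDDH15}). Quah~\cite{Qua14} gave a finite test that does not assume concavity. Recent work still falls back on necessary conditions~\cite{CT26}. Each fixed partition gives two decision problems.

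\vspace{1em}
\noindent\textbf{SEPARABILITY} (respectively, \textbf{CONCAVE SEPARABILITY})\\
\textbf{Instance:} Consumer data $(p_1,x_1),\dots,(p_T,x_T)$.\\
\textbf{Problem:} Is the data separable (respectively, concavely separable)?
\vspace{1em}

Cherchye et al.~\cite{CDDH15} proved that the concave test with one separable group is NP-complete when the number of commodities is part of the input. Echenique~\cite{Ech14} argued that a fixed number of commodities is the relevant case, since most studies use only a few. He proved that {\sc separability} is NP-complete with nine, and suggested that this number could be lowered. We know of no later improvement, and of no hardness result for the concave test in fixed dimension.

We classify both problems for every partition. Let $r$ be the number of groups that contain at least two commodities.

\begin{center}
\begin{tabular}{l|c|c}
Partition & {\sc separability} & {\sc concave separability}\\ \hline
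$k=1$ or $r=0$ & polynomial & polynomial\\
$k\ge2$ and $r=1$ & NP-complete & NP-complete\\
$r\ge2$ & NP-complete & $\ER$-complete
\end{tabular}
\end{center}

Here $\ER$ is the class of problems that reduce in polynomial time to the solvability over $\R$ of a system of integer polynomial equations and inequalities. It contains NP and is believed to be larger~\cite{SS17}. Thus the exact threshold for NP-hardness is three commodities (Section~\ref{sec:three}). The concave test has a second threshold at four (Section~\ref{sec:four}). In particular, the integer programming approach of~\cite{CDDH15} cannot be extended to two separable groups unless $\mathrm{NP}=\ER$.

Our method shares an idea with Boodaghians and Vetta~\cite{BV15}, who showed that finding a largest rationalisable subset of the data is hard with three commodities. In low dimension one cannot prescribe the revealed preference graph. Their remedy is to draw each constraint as a \emph{digon}, that is, a directed cycle of two arcs, and to arrange that the unwanted arcs create no further cycles. We apply this idea to a graph that is not observed. It belongs to the market whose commodities are the sub-utilities, and whether a digon is present depends on the unknown functions $u_j$.

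\section{The General Case: Many Commodities}\label{sec:many}
In this section we describe the hidden market and prove all the upper bounds. We then show that the lower bounds need only be proved for two partitions. We use Afriat's theorem in matrix form.

\begin{theorem}\label{thm:afriat}\cite{Afr67,FST04,MR91}
Let $(a_{ts})$ be a real $T\times T$ matrix with zero diagonal. Draw an arc $t\to s$, for $s\neq t$, whenever $a_{ts}\le0$. There exist numbers $V_t$ and $\lambda_t>0$ with
\[
V_s\le V_t+\lambda_t a_{ts}\qquad\text{for all }s,t
\]
if and only if no directed cycle contains an arc with $a_{ts}<0$. If the graph is acyclic, the inequalities with $s\ne t$ can all be made strict.
\end{theorem}

For the last statement, number the vertices so that $a_{ts}>0$ whenever $s>t$. For $t=T,\dots,1$, choose $V_t$ sufficiently small and then $\lambda_t$ sufficiently large.

When $a_{ts}=p_t\cdot(x_s-x_t)$, the graph is the \emph{revealed preference graph} and the condition on cycles is {\sc garp}. We now turn to Varian's inequalities. We need a slightly stronger statement than usual, so we give a proof.

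\begin{lemma}\label{lem:varian}\cite{Var83}
The data is concavely separable if and only if there exist numbers $u^j_t$, $V_t$ and positive numbers $\mu_t^j$, $\lambda_t$ such that, for all $s,t,j$,
\begin{align}
u^j_s&\le u^j_t+\mu^j_t\,p^j_t\cdot(x^j_s-x^j_t),\label{eq:sub}\\
V_s&\le V_t+\lambda_t\sum_{j=1}^k\frac{u^j_s-u^j_t}{\mu^j_t}.\label{eq:top}
\end{align}
Given a concavely separable rationalisation, we may take $u_t^j=u_j(x_t^j)$ and $V_t=U(x_t)$, with multipliers that satisfy
\begin{equation}\label{eq:super}
u_j(z)\le u_j(x^j_t)+\mu^j_t\,p^j_t\cdot(z-x^j_t)\qquad\text{for every }z\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Take a rationalisation and let $y_t=(u_j(x_t^j))_j$. The pair $(y_t,x_t)$ maximises $V(y)$ over $x\ge 0$ and $y$, subject to $y_j\le u_j(x^j)$ and $p_t\cdot x\le p_t\cdot x_t$. This convex programme satisfies Slater's condition. So there are $\alpha_j,\lambda_t\ge0$ such that $(y_t,x_t)$ maximises
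\[
V(y)+\sum_j\alpha_j\big(u_j(x^j)-y_j\big)-\lambda_t\,p_t\cdot x .
\]
Varying $y$ shows that $\alpha$ is a supergradient of $V$ at $y_t$, so every $\alpha_j$ is positive. Varying $x^j$ gives $\lambda_t>0$ and (\ref{eq:super}), with $\mu^j_t=\lambda_t/\alpha_j$. Inequalities (\ref{eq:sub}) and (\ref{eq:top}) follow.

Conversely, given a solution, put
\[
u_j(z)=\min_t\big\{u^j_t+\mu^j_tp^j_t\cdot(z-x^j_t)\big\},\qquad
V(y)=\min_t\Big\{V_t+\lambda_t\sum_j\frac{y_j-u^j_t}{\mu^j_t}\Big\}.
\]
These functions are concave and increasing. Moreover $U(x_t)=V_t$ and $U(x)\le V_t+\lambda_tp_t\cdot(x-x_t)$, so $U$ rationalises the data.\qed
\end{proof}

Every solution of (\ref{eq:sub}) defines a \emph{hidden market} with $k$ commodities. At observation $t$, the hidden bundle is $(u^j_t)_j$ and the hidden prices are $(1/\mu^j_t)_j$. Its revealed preference graph is the \emph{hidden graph}. By Theorem~\ref{thm:afriat}, the solution extends to a solution of (\ref{eq:top}) exactly when the hidden market satisfies {\sc garp}.

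\begin{lemma}\label{lem:upper}
If $k=1$ or $r=0$, both problems are equivalent to testing {\sc garp}. The {\sc concave separability} problem is always in $\ER$, and it is in NP if $r=1$ \cite{CDDH15}.
\end{lemma}
\begin{proof}
Any rationalisable data-set satisfies {\sc garp}. Under {\sc garp}, Theorem~\ref{thm:afriat} gives the concave rationalisation $\min_t\{V_t+\lambda_tp_t\cdot(x-x_t)\}$. This serves as $u_1$ if $k=1$, and as $V$ if $r=0$. Membership in $\ER$ follows from Lemma~\ref{lem:varian}.

Suppose only the first group has several commodities. For $j\ge2$ we may replace $u^j_t$ by $x^j_t$ and $\mu^j_t$ by $1/p_t^j$. Indeed, by (\ref{eq:sub}), this does not decrease the right side of (\ref{eq:top}). Now {\sc garp} in the hidden market depends only on the signs of the linear forms
\[
u^1_s-u^1_t+\mu^1_t\sum_{j\ge2}p^j_t(x^j_s-x^j_t).
\]
Guess these signs and check {\sc garp}. Then check by linear programming that the signs are compatible with (\ref{eq:sub}) and $\mu^1_t>0$.\qed
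\end{proof}

Without concavity there is always a short certificate. The proof restricts attention to a finite grid of bundles, following the ideas of \cite{Qua14,PQR20}.

\begin{lemma}\label{lem:np}
For every fixed partition, {\sc separability} is in NP.
\end{lemma}
\begin{proof}
Let $Z_j=\{x^j_1,\dots,x^j_T\}$ and $X=Z_1\times\dots\times Z_k$. A certificate consists of increasing maps $\bar u_j:Z_j\to\{1,\dots,T\}$ and a map $\bar U:X\to\{1,\dots,T^k\}$ with two properties. Write $\bar u(x)=(\bar u_j(x^j))_j$.
\begin{enumerate}
\item[(a)] $\bar U(x)$ is an increasing function of $\bar u(x)$.
\item[(b)] If $x\in X$ and $p_t\cdot x\le p_t\cdot x_t$, then $\bar U(x)\le\bar U(x_t)$. The inequality is strict if $p_t\cdot x<p_t\cdot x_t$.
\end{enumerate}
Ranking the values of a separable rationalisation gives a certificate.

Conversely, take a certificate and put $\bar u_j(0)=0$. For a vector $y$ with coordinate sum $\Sigma$, let $\theta(y)=\Sigma/(1+|\Sigma|)$. Define
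\begin{align*}
u_j(z)&=\max\big\{\bar u_j(z')+\theta(z-z'):z'\in Z_j\cup\{0\},\ z'\le z\big\},\\
V(y)&=\max\Big(\{\theta(y)\}\cup\big\{\bar U(x)+\theta(y-\bar u(x)):x\in X,\ \bar u(x)\le y\big\}\Big).
\end{align*}
These functions are increasing. As $\theta<1$, we have $u_j=\bar u_j$ on $Z_j$ and $U=\bar U$ on $X$. So (b) handles the affordable bundles in $X$.

Let $x\notin X$ be affordable at observation $t$, and let $\hat x^j$ attain the maximum that defines $u_j(x^j)$. Then $\lfloor u_j(x^j)\rfloor=\bar u_j(\hat x^j)$. If some $\hat x^j=0$, then $U(x)<1\le U(x_t)$. Otherwise $\hat x\in X$ is strictly cheaper than $x$, and (a) and (b) give $U(x)<\bar U(\hat x)+1\le U(x_t)$.\qed
\end{proof}

\begin{lemma}\label{lem:pad}
Add a commodity, to an existing group or as a new group, whose price and quantity are $1$ at every observation. Concavely separable data remains concavely separable. If the enlarged data is separable, or concavely separable, then so is the original data.
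\end{lemma}
\begin{proof}
A solution of (\ref{eq:sub}) and (\ref{eq:top}) remains a solution, if a new group is given $u^j_t=0$ and $\mu^j_t=1$. In the other direction, fix the new quantity at $1$ in the rationalisation.\qed
\end{proof}

It therefore remains to treat groups of sizes two and one, and two groups of size two.

\section{The Case of Three Commodities}\label{sec:three}
We write a bundle as $(z,o)$, where $z\in\R^2_{\ge0}$ is the separable group and $u(z)$ is its sub-utility. The reduction is from {\sc 3-colourability} and has two parts. First, we express a colouring by constraints that forbid one interval of sub-utility values from nesting inside another. Second, we enforce each constraint with two observations, which form a hidden digon exactly when the intervals nest.

\subsection{Colourings and Nested Intervals}
Let $G$ be a graph with vertices $1,\dots,N$ and $M$ edges. Put $\varepsilon=1/(100N^2)$ and $\gamma=1+\varepsilon$. As in \cite{Ech14}, we take points on a hyperbola together with their tangent prices. For $v=0,1,\dots,N$, let
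\[
\tau_v=1+\frac vN,\qquad d_v=\Big(\tau_v,\frac1{\tau_v}\Big),\qquad q_v=\Big(\frac1{2\tau_v},\frac{\tau_v}2\Big).
\]
Then $q_v\cdot d_v=1$ and, for $v\ne w$,
\begin{equation}\label{eq:tangent}
q_v\cdot d_w=1+\frac{(\tau_v-\tau_w)^2}{2\tau_v\tau_w}\ge1+\frac1{8N^2}>\gamma^6 .
\end{equation}

A \emph{segment} $S=(v;a,b)$, where $0<a<b$, is the part of the ray through $d_v$ between $ad_v$ and $bd_v$. For an increasing function $u$, write $u[S]$ for the interval $[u(ad_v),u(bd_v)]$. A \emph{constraint} is an ordered pair $(S,S')$ of segments. We say $u$ \emph{respects} it if $u[S]$ is not a proper subset of $u[S']$.

Each vertex $v$ has four segments:
\[
I_v=(v;\gamma^{-1},\gamma),\quad I^-_v=(v;\gamma^{-2},\gamma^{-1}),\quad I^+_v=(v;\gamma,\gamma^2),\quad W_v=(v;\gamma^{-2},\gamma^2).
\]
The ray through $d_0$ supplies the colours. Let $(\rho_0,\dots,\rho_4)=(\frac14,\gamma^{-3},1,\gamma^3,4)$, and let $J_c=(0;\rho_c,\rho_{c+1})$ for $0\le c\le3$. For each edge $vw$, with $v<w$, we list eleven constraints:
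\[
(I_v,J_c)\text{ and }(I_w,J_c)\text{ for }0\le c\le 3,\qquad (I_v,W_w),\quad(I^-_w,I_v),\quad(I^+_w,I_v).
\]
A constraint that arises from several edges is listed once for each.

\begin{lemma}\label{lem:colour-sound}
For every increasing $u$, there is an assignment of three colours to the vertices with the following property. If $u$ respects all eleven constraints of an edge, then its endpoints have different colours.
\end{lemma}
\begin{proof}
Give $v$ a colour $c\in\{1,2,3\}$ with $u(\rho_cd_0)\in u[I_v]$, or an arbitrary colour if there is none. Suppose $u$ respects the constraints of $vw$.

Coordinatewise, $\rho_0d_0<\gamma^{-1}d_v$ and $\gamma d_v<\rho_4d_0$. So if $u[I_v]$ contained none of the three values $u(\rho_cd_0)$, it would be a proper subset of some $u[J_c]$. Hence it contains one of them, and so does $u[I_w]$. It now suffices to show that these two intervals are disjoint.

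Write $u[I_v]=[\alpha,\beta]$ and $y_i=u(\gamma^id_w)$. If the intervals meet, then $\alpha\le y_1$ and $\beta\ge y_{-1}$. If $\alpha<y_{-2}$, or if $[\alpha,\beta]=[y_{-2},y_2]$, then $u[I_w^-]$ is a proper subset of $u[I_v]$. If $\beta>y_2$, then $u[I_w^+]$ is a proper subset of $u[I_v]$. Otherwise $u[I_v]$ is a proper subset of $u[W_w]$. Each case violates a constraint.\qed
\end{proof}

\begin{lemma}\label{lem:colour-complete}
If $G$ is $3$-colourable, there are $h_0,\dots,h_N\in\{\gamma^{-3},1,\gamma^3\}$ such that every listed constraint $\big((v;a,b),(w;a',b')\big)$ satisfies
\[
[ah_v,bh_v]\not\subseteq[a'h_w,b'h_w].
\]
\end{lemma}
\begin{proof}
Take a proper colouring $\xi$ with colours $-3,0,3$. Put $h_0=1$ and $h_v=\gamma^{\xi_v}$, and take logarithms to base $\gamma$. Then $I_v$ becomes $[\xi_v-1,\xi_v+1]$. Its midpoint is interior to none of the intervals given by the $J_c$, so it is contained in none of them.

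For an edge $vw$ we have $|\xi_v-\xi_w|\ge3$. So $\xi_v$ lies outside $[\xi_w-2,\xi_w+2]$, and $\xi_w\pm1$ both lie outside $[\xi_v-1,\xi_v+1]$. This settles the other three constraints.\qed
\end{proof}

\subsection{From Nested Intervals to Digons}
Number the constraints $1,\dots,11M$. For constraint number $g$, say $\big((v;a,b),(w;a',b')\big)$, put $O=5g/\varepsilon$ and create a \emph{gadget} of two observations $s$ and $t$:
\begin{align*}
x_s&=(bd_v,\ O),& p_s&=(q_v,\ b-a),\\
x_t&=(a'd_w,\ O+1),& p_t&=(q_w,\ b'-a').
\end{align*}
The data-set has $22M$ observations. Every entry is a ratio of polynomially bounded integers. (Using an outside commodity to keep gadgets apart is also an idea from \cite{Ech14}.)

\begin{lemma}\label{lem:gadget}
If a separable utility rationalises the two observations of a gadget, then its sub-utility $u$ respects the corresponding constraint.
\end{lemma}
\begin{proof}
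At prices $p_s$, the bundle $(ad_v,O+1)$ costs the same as $x_s$. At prices $p_t$, the bundle $(b'd_w,O)$ costs the same as $x_t$. Suppose that $u(a'd_w)\le u(ad_v)$ and $u(bd_v)\le u(b'd_w)$. Then
\[
U(x_s)\ge U(ad_v,O+1)\ge U(x_t)\ge U(b'd_w,O)\ge U(x_s).
\]
If the containment is proper, the second or the fourth inequality is strict. This is impossible.\qed
\end{proof}

\begin{lemma}\label{lem:three-complete}
If $G$ is $3$-colourable, the data is rationalised by $V(u(z),o)$, where $V$ and $u$ are concave and increasing. Moreover $u$ is homogeneous of degree one, and each $x_t$ is the unique best bundle in its budget set.
\end{lemma}
\begin{proof}
Take the numbers $h_v$ of Lemma~\ref{lem:colour-complete}. For $\eta>0$, let
\[
u(z)=\min_{0\le v\le N}\big\{h_v\,q_v\cdot z-\eta\,|z_1/\tau_v-\tau_vz_2|\big\}.
\]
This function is concave and homogeneous. By (\ref{eq:tangent}), we have $h_vq_v\cdot d_w>h_w$ for $v\ne w$. So, for small $\eta$, the function $u$ is increasing and $u(d_v)=h_v$ for all $v$. Furthermore,
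\begin{equation}\label{eq:ray}
u(z)\le h_v\,q_v\cdot z,\quad\text{with equality only on the ray through }d_v.
\end{equation}
An observation with bundle $(cd_v,o)$ and prices $(q_v,\pi)$ thus has hidden bundle $(ch_v,o)$ and hidden prices $(1/h_v,\pi)$. We claim that the hidden graph is acyclic.

First consider arcs between gadgets. Every observation has $c<2$. It also has $\pi\ge\varepsilon/2$, since $b-a\ge\varepsilon/2$ for every segment that we use. Moving to a bundle of a later gadget therefore raises the hidden cost by at least
\[
-2+\frac\varepsilon2\Big(\frac5\varepsilon-1\Big)>0.
\]
So all arcs between gadgets go from a later gadget to an earlier one. Every cycle must then be a digon inside one gadget.

Inside a gadget, the arc $s\to t$ is present exactly when $a'h_w/h_v+(b-a)\le b$, that is, when $a'h_w\le ah_v$. The arc $t\to s$ is present exactly when $bh_v/h_w\le a'+(b'-a')$, that is, when $bh_v\le b'h_w$. By Lemma~\ref{lem:colour-complete}, they are not both present. This proves the claim.

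Let $y_t$ and $\hat p_t$ denote the hidden bundles and prices. Theorem~\ref{thm:afriat} gives numbers with $V_s<V_t+\lambda_t\hat p_t\cdot(y_s-y_t)$ for all $s\ne t$. For small $\eta'>0$, the function
\[
V(y)=\min_t\big\{V_t+\lambda_t\hat p_t\cdot(y-y_t)-\eta'\|y-y_t\|_1\big\}
\]
is concave and increasing, and $V(y_t)=V_t$. Let $(z,o)$ be affordable at observation $t$. By (\ref{eq:ray}), the point $y=(u(z),o)$ is affordable in the hidden market. Hence $V(y)\le V_t-\eta'\|y-y_t\|_1$. If $V(y)=V_t$, then $y=y_t$, and the budget constraint forces equality in (\ref{eq:ray}). So $(z,o)=x_t$.\qed
\end{proof}

Thus a $3$-colourable graph gives concavely separable data. By Lemmas~\ref{lem:colour-sound} and~\ref{lem:gadget}, any other graph gives data that is not separable at all. Since {\sc 3-colourability} is NP-complete~\cite{GJS76}, Lemmas~\ref{lem:upper}--\ref{lem:pad} yield the following.

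\begin{theorem}\label{thm:three}
The {\sc separability} problem is NP-complete whenever $k\ge2$ and $r\ge1$. The {\sc concave separability} problem is NP-complete whenever $k\ge2$ and $r=1$. In particular, both are NP-complete with three commodities.\qed
\end{theorem}

By Lemma~\ref{lem:three-complete}, the three-commodity problem remains NP-hard if the sub-utility must be homothetic. It also remains NP-hard if, as in \cite{Ech14}, each observed bundle must be the unique maximiser. Nor does it help to tolerate a few outliers, in the manner of Houtman and Maks~\cite{HM85}.

\begin{corollary}
There is a constant $\delta>0$ such that, with three commodities, it is NP-hard to distinguish concavely separable data from data that cannot be made separable by deleting a $\delta$ fraction of the observations.
\end{corollary}
\begin{proof}
Suppose that deleting $D$ observations leaves separable data. All but $D$ edges keep their $22$ observations. By Lemmas~\ref{lem:colour-sound} and~\ref{lem:gadget}, some assignment of three colours has at most $D$ monochromatic edges. Petrank~\cite{Pet94} proved that, for some $\delta_0>0$, it is NP-hard to distinguish $3$-colourable graphs from graphs in which every such assignment has at least $\delta_0M$ monochromatic edges. Take $\delta<\delta_0/22$.\qed
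\end{proof}

\section{The Case of Four Commodities}\label{sec:four}
Now take two groups of two commodities, with sub-utilities $u$ and $u'$. Both coordinates of the hidden market are unknown, and this lets a digon compare ratios of unknowns. The proof has three parts. First, we reduce polynomial inequalities to four basic forms. Second, we express these forms as comparisons between ratios of sub-utility differences. Finally, we enforce each comparison with a hidden digon.

We start from the following problem, which is $\ER$-complete~\cite{SS17,Mat14}.

\vspace{1em}
\noindent\textbf{STRICT INEQUALITIES}\\
\textbf{Instance:} Integer polynomials, written as sums of monomials with exponents in unary.\\
\textbf{Problem:} Is there a real point at which they are all positive?
\vspace{1em}

\subsection{Basic Systems}
A \emph{basic system} is a finite set of constraints of the forms
\[
Z<XY,\qquad Z>XY,\qquad Z<2X-1,\qquad Z>2X-1.
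\]
Each of $X,Y,Z$ is a variable or the constant $1$, and no variable occurs twice in one constraint. Confining the variables to a small range is a familiar device in $\ER$-hardness proofs; see, for example, \cite{AAM22}.

\begin{lemma}\label{lem:basic}
An instance of {\sc strict inequalities} can be converted in polynomial time into a basic system with the following properties. If the instance is solvable, the system has solutions arbitrarily close to $(1,\dots,1)$. Otherwise, the system has no positive solution.
\end{lemma}
\begin{proof}
Add a variable $x_0$ and the inequality $x_0>0$. Replace each original polynomial $P$ by $x_0^{D}P(x/x_0)$, where $D=\max(1,\deg P)$. This preserves solvability, and solutions can now be scaled towards the origin. The polynomials have no constant terms. So they can be computed from the variables by polynomially many additions, negations and multiplications, with coefficients produced by repeated doubling.

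Represent a number $x$ by $X=1+x$. We use four kinds of gate: product, quotient, $t\mapsto2t-1$ and $t\mapsto(t+1)/2$. The identities
\[
1+(x+y)=2\Big(Y\cdot\frac{X/Y+1}2\Big)-1,\qquad 1-x=X\Big(2\cdot\frac1X-1\Big)
\]
give addition and negation. Since $XY$ represents $x+y+xy$, we also get multiplication. We obtain a circuit, with inputs $X_i$ and the constant $1$, that outputs $1+P(x)$ for each polynomial $P$ provided no division by zero occurs. When all inputs equal $1$, so do all gates. By inserting multiplications by $1$, we ensure that no gate has the same argument twice.

For each gate $g$, introduce variables $g^-$ and $g^+$. For an input or the constant $1$, both symbols denote the input or constant itself. Impose these constraints:
\[
\begin{array}{lll}
g=ab: & g^-<a^-b^-, & g^+>a^+b^+;\\
g=a/b: & a^->g^-b^+, & a^+<g^+b^-;\\
g=2a-1: & g^-<2a^--1,\quad & g^+>2a^+-1;\\
g=(a+1)/2:\quad & a^->2g^--1, & a^+<2g^+-1.
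\end{array}
\]
For each output $g$, also impose $g^->1\cdot1$.

In a positive solution, induction shows that every gate is defined and satisfies $0<g^-\le g\le g^+$. So every output exceeds $1$, and $x_i=X_i-1$ solves the homogenised instance.

Conversely, scale a solution until all gates are as close to $1$ as desired. For the $i$th gate in topological order, put $g^\pm=g\pm10^i\theta$. Near $1$, the absolute values of the partial derivatives of each operation sum to at most $3$. So all the constraints hold for small $\theta>0$.\qed
\end{proof}

\subsection{Cells and Links}
Let
\[
c_1=(1,1),\quad c_2=(4,2),\quad c_3=(9,2),\quad c_4=(9,7).
\]
For an integer $A\ge1$, \emph{cell} $A$ consists of the four points $z_{A,i}=10^{4A}c_i$. We use cells in both groups. Given $u$ and a cell $A$ of the first group, define the \emph{slopes}
\[
\sigma_{ij}=\frac{u(z_{A,j})-u(z_{A,i})}{j-i}\qquad(i<j).
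\]
Define $\sigma'_{ij}$ in the same way from $u'$ and a cell of the second group. All slopes are positive, because $c_1\le c_2\le c_3\le c_4$.

Each variable of the basic system gets its own cell in the second group. The value of the variable is represented by $\sigma'_{24}/\sigma'_{14}$. Each constraint gets its own cell in the first group. There we use the four ratios
\[
a=\frac{\sigma_{12}}{\sigma_{14}},\qquad b=\frac{\sigma_{13}}{\sigma_{14}},\qquad \frac ab=\frac{\sigma_{12}}{\sigma_{13}},\qquad f=\frac{\sigma_{23}}{\sigma_{24}}.
\]
After an increasing affine transformation, the values of $u$ on the cell are $0<a<2b<3$. Hence
\begin{equation}\label{eq:f}
f=2-\frac{2(3-2b)}{3-a}.
\end{equation}
So $f$ is strictly decreasing in $a$, and equals $2b-1$ when $a=1$.

Replace each constraint by three \emph{links}:
\[
\begin{array}{llll}
Z<XY: & a>Z,\quad & a/b<X,\quad & b<Y;\\
Z<2X-1:\quad & f>Z, & b<X, & a>1.
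\end{array}
\]
For the other two forms, reverse all the inequalities. Each occurrence of the constant $1$ in a link gets a fresh cell in the second group, where it is represented by $\sigma'_{14}/\sigma'_{14}$. Taking reciprocals where necessary, every link has the form
\begin{equation}\label{eq:link}
\frac{\sigma_{ij}}{\sigma_{ih}}>\frac{\sigma'_{l4}}{\sigma'_{m4}},\qquad i,l,m\in\{1,2\},\quad j,h>i.
\end{equation}
It joins a cell $A$ of the first group to a cell $B$ of the second. No two links have the same pair $(A,B)$.

A \emph{profile} is a vector $e=(0,e_2,e_3,3)$. We regard it as a list of values on a cell, and compute slopes from it as above.

\begin{lemma}\label{lem:links}
If increasing functions $u$ and $u'$ satisfy all the links, then the represented values are a positive solution of the basic system. Conversely, suppose the system has solutions arbitrarily close to $(1,\dots,1)$. Then the cells can be given profiles, arbitrarily close to $(0,1,2,3)$, that satisfy all the links.
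\end{lemma}
\begin{proof}
The links of a product give $Z<a=(a/b)\,b<XY$. By (\ref{eq:f}), the other three links give $Z<f<2b-1<2X-1$. The reversed forms are symmetric.

For the converse, give the cell of a variable $X$ the profile $(0,3-2X,2,3)$. Give the cell of a constant the profile $(0,1,2,3)$. Give the cell of a constraint the profile $(0,a,2b,3)$, chosen as follows. For $Z<XY$, take $a/b=X-\theta$ and $b=Y-\theta$. For $Z<2X-1$, take $b=X-\theta$ and $a=1+\theta$. For the reversed forms, change the sign of $\theta$. Since the constraints are strict, all the links hold for small $\theta>0$.\qed
\end{proof}

\subsection{From Links to Digons}
We need five price vectors $g_{ij}$. The table lists them, along with the values of the affine functions $\ell_{ij}(c)=(i-1)+g_{ij}\cdot(c-c_i)$.
\[
\begin{array}{c|c|cccc}
ij & g_{ij} & \ \ell_{ij}(c_1)\ &\ \ell_{ij}(c_2)\ &\ \ell_{ij}(c_3)\ &\ \ell_{ij}(c_4)\ \\ \hline
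12 & (1,1)/4 & 0&1&9/4&7/2\\
13 & (2,6)/11 & 0&12/11&2&52/11\\
14 & (6,1)/18 & 0&19/18&49/18&3\\
23 & (2,3)/10 & 1/10&1&2&7/2\\
24 & (4,2)/15 & 1/15&1&7/3&3
\end{array}
\]
Thus $\ell_{ij}$ agrees with $(0,1,2,3)$ in positions $i$ and $j$, and is strictly larger in the other two. We also have
\begin{equation}\label{eq:g}
g_{ij}\cdot(c_j-c_i)=j-i,\qquad \tfrac13\le g_{ij}\cdot c_1\le g_{ij}\cdot c_4\le6.
\end{equation}

For each link (\ref{eq:link}), between cells $A$ and $B$, create two observations $t$ and $s$:
\begin{align*}
x_t&=(z_{A,i},\ z_{B,4}),& p_t&=\Big(\frac{10^{-4A}g_{ih}}{j-i},\ \frac{10^{-4B}g_{m4}}{4-l}\Big),\\
x_s&=(z_{A,j},\ z_{B,l}),& p_s&=\big(4\cdot10^{-4A}g_{ij},\ 10^{-4B}g_{l4}\big).
\end{align*}
We number the cells of each group consecutively, so the data has polynomial size. Write $\mu$ and $\mu'$ for the multipliers of the two groups. At the hidden prices of $t$, the hidden bundle of $s$ costs more than that of $t$ by
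\begin{equation}\label{eq:cost}
\Delta=\frac{(j-i)\,\sigma_{ij}}{\mu_t}-\frac{(4-l)\,\sigma'_{l4}}{\mu'_t}.
\end{equation}

\begin{lemma}\label{lem:four-sound}
The sub-utilities of any concavely separable rationalisation satisfy all the links.
\end{lemma}
\begin{proof}
Take the multipliers of Lemma~\ref{lem:varian}, and consider one link. By (\ref{eq:g}),
\[
p_s\cdot(x_t-x_s)=-4(j-i)+(4-l)<0.
\]
So $U(x_s)>U(x_t)$, and (\ref{eq:top}) gives $\Delta>0$. Now apply (\ref{eq:super}) at observation $t$, with $z=z_{A,h}$ in the first group and $z=z_{B,m}$ in the second. This gives
\begin{equation}\label{eq:mult}
\mu_t\ge(j-i)\,\sigma_{ih},\qquad \mu'_t\le(4-l)\,\sigma'_{m4}.
\end{equation}
Substituting into (\ref{eq:cost}), we get $0<\Delta\le\sigma_{ij}/\sigma_{ih}-\sigma'_{l4}/\sigma'_{m4}$.\qed
\end{proof}

\begin{lemma}\label{lem:four-complete}
If all the links are satisfied by profiles sufficiently close to $(0,1,2,3)$, then the data is concavely separable.
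\end{lemma}
\begin{proof}
We solve Varian's inequalities. In either group, if cell $A$ has profile $e$, give the point $z_{A,i}$ the value $100^A(13+e_i)$. This preserves the ratios of slopes. The values on the cell lie between $13\cdot100^A$ and $16\cdot100^A$. We may assume that its slopes lie between $100^A/2$ and $2\cdot100^A$.

Consider one observation and one group. The sub-bundle is some $z_{A,i_0}$. Its price vector has the form $\kappa\,10^{-4A}g_{ij}$, where $\frac13\le\kappa\le4$ and $i_0\in\{i,j\}$. Choose the multiplier $\sigma_{ij}/\kappa$, where $\sigma_{ij}$ is the slope in that cell. The right side of (\ref{eq:sub}) is then the value, at the other sub-bundle, of the affine function
\[
\varphi(z)=100^A(13+e_{i_0})+\sigma_{ij}\;g_{ij}\cdot\big(10^{-4A}z-c_{i_0}\big).
\]
We check that $\varphi$ is at least the assigned value at every point of every cell.

At $z_{A,i}$ and $z_{A,j}$ there is equality. At the other two points of cell $A$, the table gives strict inequality when $e=(0,1,2,3)$. By continuity, the same holds for all profiles in a fixed neighbourhood. At a point of another cell $A'$, the bounds (\ref{eq:g}) give
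\[
\varphi\ge100^A\Big(13-12+\tfrac16\,10^{4(A'-A)}\Big)\ge16\cdot100^{A'}.
\]
For the last step, use the constant term if $A'<A$ and the exponential term if $A'>A$. Thus (\ref{eq:sub}) holds.

It remains to show that the hidden graph is acyclic. A multiplier in cell $A$ lies between $100^A/8$ and $6\cdot100^A$. Take an observation in cells $(A,B)$ and another in cells $(A',B')$. At the hidden prices of the first, the extra cost of the second is a sum of two terms, one for each group. Each term is at least $-16\cdot8=-128$. If $A'>A$, the first term is at least $(1300-16)/6=214$. If $B'>B$, the same holds for the second term. So an arc requires $A'\le A$ and $B'\le B$.

Every cycle therefore stays within one pair of cells, and must be the digon of a single link. But our multipliers give equality in (\ref{eq:mult}). Hence $\Delta=\sigma_{ij}/\sigma_{ih}-\sigma'_{l4}/\sigma'_{m4}>0$, and the arc $t\to s$ is absent. So the hidden graph is acyclic, and Theorem~\ref{thm:afriat} supplies a solution of (\ref{eq:top}).\qed
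\end{proof}

By Lemmas~\ref{lem:basic}--\ref{lem:four-complete}, the data is concavely separable if and only if the instance of {\sc strict inequalities} is solvable. Together with Lemmas~\ref{lem:upper} and~\ref{lem:pad}, this completes the classification.

\begin{theorem}\label{thm:four}
The {\sc concave separability} problem is $\ER$-complete whenever $r\ge2$. In particular, it is $\ER$-complete with four commodities.\qed
\end{theorem}

The reduction also has a consequence that needs no complexity assumption.

\begin{corollary}
For every $N$, there is a concavely separable data-set on four commodities, of size polynomial in $N$, for which every rational solution of (\ref{eq:sub}) and (\ref{eq:top}) has $2^{\Omega(N)}$ bits.
\end{corollary}
\begin{proof}
Apply the reduction to the inequalities $0<2x_1<1$ and $0<x_{i+1}<x_i^2$, for $1\le i<N$. A rational solution of (\ref{eq:sub}) and (\ref{eq:top}) defines piecewise linear sub-utilities, as in Lemma~\ref{lem:varian}. These represent a solution of the homogenised instance, in which
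\[
0<x_N/x_0<2^{-2^{N-1}}.
\]
This ratio is obtained from six values of $u'$ by a constant number of arithmetic operations. Its bit length is therefore at most linear in that of the solution, plus a polynomial in $N$.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAM22} M. Abrahamsen, A. Adamaszek and T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. \emph{Journal of the ACM}, 69(1), 2022.

\bibitem{Afr67} S. Afriat. The construction of utility functions from expenditure data. \emph{International Economic Review}, 8(1):67--77, 1967.

\bibitem{BV15} S. Boodaghians and A. Vetta. Testing consumer rationality using perfect graphs and oriented discs. arXiv:1507.07581, 2015.

\bibitem{CDDH15} L. Cherchye, T. Demuynck, B. De Rock and P. Hjertstrand. Revealed preference tests for weak separability: an integer programming approach. \emph{Journal of Econometrics}, 186(1):129--141, 2015.

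\bibitem{CT26} I. Crawford and L. Tian. The empirical content of revealed preference in high dimensions. arXiv:2605.29361, 2026.

\bibitem{DP85} W. Diewert and C. Parkan. Tests for the consistency of consumer data. \emph{Journal of Econometrics}, 30:127--147, 1985.

\bibitem{Ech14} F. Echenique. Testing for separability is hard. arXiv:1401.4499, 2014.

\bibitem{FW03} A. Fleissig and G. Whitney. A new PC-based test for Varian's weak separability conditions. \emph{Journal of Business and Economic Statistics}, 21(1):133--144, 2003.

\bibitem{FST04} A. Fostel, H. Scarf and M. Todd. Two new proofs of Afriat's theorem. \emph{Economic Theory}, 24:211--219, 2004.

\bibitem{GJS76} M. Garey, D. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{HM85} M. Houtman and J. Maks. Determining all maximal data subsets consistent with revealed preference. \emph{Kwantitatieve Methoden}, 19:89--104, 1985.

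\bibitem{Mat14} J. Matou\v sek. Intersection graphs of segments and $\exists\mathbb R$. arXiv:1406.2636, 2014.

\bibitem{MR91} R. Matzkin and M. Richter. Testing strictly concave rationality. \emph{Journal of Economic Theory}, 53(2):287--303, 1991.

\bibitem{Pet94} E. Petrank. The hardness of approximation: gap location. \emph{Computational Complexity}, 4:133--157, 1994.

\bibitem{PQR20} M. Polisson, J. Quah and L. Renou. Revealed preferences over risk and uncertainty. \emph{American Economic Review}, 110(6):1782--1820, 2020.

\bibitem{Qua14} J. Quah. A test for weakly separable preferences. Working paper, Department of Economics, University of Oxford, 2014.

\bibitem{SS17} M. Schaefer and D. \v Stefankovi\v c. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems}, 60(2):172--193, 2017.

\bibitem{SW94} J. Swofford and G. Whitney. A revealed preference test for weakly separable utility maximization with incomplete adjustment. \emph{Journal of Econometrics}, 60:235--249, 1994.

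\bibitem{Var83} H. Varian. Non-parametric tests of consumer behaviour. \emph{Review of Economic Studies}, 50(1):99--110, 1983.
\end{thebibliography}

\end{document}
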